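\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gs}{\nabla_{\Sigma}}
\newcommand{\ds}{\operatorname{div}_{\Sigma}}
\newcommand{\Def}{\mathcal{D}}

\title{Colesanti's inequality by integration by parts on a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained calculus proof of Colesanti's Poincar\'e
inequality on the boundary of a convex body. It uses neither the
Brunn--Minkowski inequality nor elliptic or spectral theory, and it applies
to $C^2_+$ bodies and $C^1$ functions without smoothing. In place of the
solution of an elliptic equation we use an explicit vector field on a cube,
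obtained by integrating in one coordinate at a time. The equality cases
follow from the same computation.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$, $n\ge2$, be a convex body of class $C^2_+$: its boundary
$\Sigma$ is $C^2$ and has positive Gauss curvature. Let $\nu$ be the outer
unit normal and $A=D\nu$ the Weingarten map, which is symmetric and positive
definite on each tangent space. We write $\sigma$ for the surface measure
$\mathcal H^{n-1}$, and $\gs$, $\ds$ for the gradient and divergence on
$\Sigma$.

\begin{theorem}[Colesanti {\cite[Theorem 1]{Col}}]
If $\psi\in C^1(\Sigma)$ and $\int_\Sigma\psi\,d\sigma=0$, then
\begin{equation}\label{eq:main}
\int_\Sigma(\operatorname{tr}A)\,\psi^2\,d\sigma
\le\int_\Sigma\ip{A^{-1}\gs\psi}{\gs\psi}\,d\sigma .
\end{equation}
\end{theorem}

\paragraph{Known proofs.}
There are four main approaches.
\begin{enumerate}
\item Colesanti \cite{Col} differentiates the Brunn--Minkowski inequality
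twice. Besides that inequality, he uses the formula for volume in terms of
the support function, the Cheng--Yau cofactor identity, and a smoothing
argument.

\item Kolesnikov and Milman \cite[Theorem 3.1]{KM} solve $\Delta u=0$ in $K$
with $\partial_\nu u=\psi$, and apply Reilly's formula. This is the shortest
earlier proof that we know, and it extends to weighted manifolds. It takes a
few lines once two results are granted: existence and boundary regularity
for the Neumann problem, and Reilly's formula for solutions that need not be
$C^2$ up to the boundary.

\item On the sphere, \eqref{eq:main} is a spectral gap estimate that goes
back to Hilbert (see \cite[\S1.2]{KM}). Shenfeld and van Handel \cite{SvH}
and Milman \cite{Mil} prove it by Bochner-type arguments, using the spectral
theory of elliptic operators on smooth bodies. A variant in \cite{SvH} uses
mixed volumes of polytopes and approximation instead.

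\item The theorem follows from the Brascamp--Lieb variance inequality
\cite[Theorem 4.1]{BL}. Kolesnikov, Livshyts and Rotem \cite{KLR} credit
this implication to Cordero-Erausquin, and develop it for homogeneous
potentials. The difficulty then lies in the variance inequality. It is
usually proved by an induction on the dimension that passes through a
sharpened Pr\'ekopa theorem \cite{BL}, from the Pr\'ekopa--Leindler
inequality \cite{BoL}, or by solving an elliptic equation as in
H\"ormander's method \cite{Hor} (see \cite[\S2]{CLR}).
\end{enumerate}

\paragraph{What is new.}
Our contribution is the proof. We pass from $\Sigma$ to $\R^n$ by
homogeneity, as in the fourth approach, but we do not assume the
Brascamp--Lieb inequality. We replace it by the exact identity
\eqref{eq:identity}, proved with one explicit formula and one-variable
integration by parts. The point is that H\"ormander's method does not need a
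gradient field. A \emph{triangular} field, whose $k$-th component depends
only on $x_1,\dots,x_k$, works as well, and on a cube it can be written
down.

Thus the substantial input of each proof above disappears, and no other
theorem takes its place. Sections~\ref{sec:cube} and~\ref{sec:proof}
contain the entire argument, in under two pages. They use only Fubini's
theorem, polar coordinates, integration by parts, dominated convergence, and
completing a square.

Solving a divergence equation coordinate by coordinate is a classical
device, and our field is the infinitesimal form of Knothe's map \cite{Kno}.
That map was used for related functional inequalities by Klartag \cite{Kla},
also on a cube, and by Cordero-Erausquin and Gozlan \cite{CG}. We are not
aware of an earlier proof of \eqref{eq:main} through the identity below.

\section{An identity on the cube}\label{sec:cube}

\begin{lemma}
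Let $Q=[-R,R]^n$, $V\in C^2(Q)$ and $d\mu=e^{-V}dx$. For every $g\in C^1(Q)$
with $\int_Q g\,d\mu=0$ there is a $C^1$ vector field $X=(X_1,\dots,X_n)$ on
$Q$ such that
\begin{equation}\label{eq:identity}
\int_Q g^2\,d\mu+\sum_{k=1}^n\int_Q(\partial_kX_k)^2\,d\mu
=\int_Q\bigl(2\ip{\nabla g}{X}-D^2V(X,X)\bigr)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta_ku=-e^{V}\partial_k(e^{-V}u)=(\partial_kV)u-\partial_ku$. If
$u,w\in C^1(Q)$ and one of them vanishes on the faces $x_k=\pm R$,
integration by parts in $x_k$ gives
\begin{equation}\label{eq:parts}
\int_Q w\,\delta_ku\,d\mu=\int_Q u\,\partial_kw\,d\mu .
\end{equation}

\emph{Construction.} We shall write
\begin{equation}\label{eq:decomp}
g=\delta_1X_1+\dots+\delta_nX_n,
\end{equation}
where $X_k$ depends only on $x_1,\dots,x_k$ and vanishes for $x_k=\pm R$.
Let
\[
M_kw(x_1,\dots,x_k)=\int_{[-R,R]^{n-k}}w\,e^{-V}\,dx_{k+1}\cdots dx_n ,
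\]
so that $M_0w=\int_Qw\,d\mu$ and $M_nw=we^{-V}$. Start with $g_0=g$. Given
$g_{k-1}\in C^1(Q)$ with $M_{k-1}g_{k-1}=0$, define
\[
X_k=-\frac1{M_k1}\int_{-R}^{x_k}M_kg_{k-1}(x_1,\dots,x_{k-1},t)\,dt,
\qquad g_k=g_{k-1}-\delta_kX_k .
\]
The integral vanishes at $x_k=-R$, and also at $x_k=R$, where it equals
$M_{k-1}g_{k-1}$. The integral and its $x_k$-derivative are $C^1$, and
$M_k1$ is positive and $C^2$. Hence $X_k$, $\partial_kX_k$ and $g_k$ are
$C^1$. Since $X_k$ does not depend on $x_{k+1},\dots,x_n$,
\[
M_k(\delta_kX_k)=-\partial_k(X_k\,M_k1)=M_kg_{k-1}.
\]
So $M_kg_k=0$ and the recursion continues. It ends with $M_ng_n=0$, that is,
$g_n=0$. This is \eqref{eq:decomp}.

\emph{Computation.} For $j<k$ the function $X_j$ does not depend on $x_k$.
Therefore
\[
\partial_k(\delta_jX_j)=(\partial_j\partial_kV)X_j\quad(j<k),
\qquad
\partial_k(\delta_kX_k)=(\partial_k^2V)X_k+\delta_k(\partial_kX_k).
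\]
Multiply by $X_k$, integrate, and use \eqref{eq:parts}:
\begin{align*}
\int_Q(\delta_jX_j)(\delta_kX_k)\,d\mu
 &=\int_Q(\partial_j\partial_kV)X_jX_k\,d\mu\qquad(j<k),\\
\int_Q(\delta_kX_k)^2\,d\mu
 &=\int_Q\bigl((\partial_k^2V)X_k^2+(\partial_kX_k)^2\bigr)\,d\mu .
\end{align*}
Squaring \eqref{eq:decomp} now gives
\begin{equation}\label{eq:square}
\int_Qg^2\,d\mu=\int_QD^2V(X,X)\,d\mu+\sum_k\int_Q(\partial_kX_k)^2\,d\mu .
\end{equation}
On the other hand, \eqref{eq:decomp} and \eqref{eq:parts} give
$\int_Qg^2\,d\mu=\int_Q\ip{\nabla g}{X}\,d\mu$. Twice this equation minus
\eqref{eq:square} is \eqref{eq:identity}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Translate $K$ so that $0$ is an interior point, and put
\[
h(y)=\ip{y}{\nu(y)}>0,\qquad f=\psi/h\in C^1(\Sigma).
\]
Let $\Def(\psi)$ be the right side of \eqref{eq:main} minus the left side.

\paragraph{Step 1: rewriting $\Def(\psi)$.}
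The $C^1$ tangent field $T=y-h\nu$ satisfies $\gs h=AT$ and
$\ds T=n-1-h\operatorname{tr}A$. Hence $\gs\psi=h\gs f+fAT$, and
\begin{align*}
\ip{A^{-1}\gs\psi}{\gs\psi}
 &=2hf\ip{\gs f}{T}+f^2\ip{AT}{T}+h^2\ip{A^{-1}\gs f}{\gs f},\\
\ds(hf^2T)
 &=2hf\ip{\gs f}{T}+f^2\ip{AT}{T}+(n-1)hf^2-(\operatorname{tr}A)\psi^2 .
\end{align*}
Subtract and integrate. The divergence has integral zero on the closed
hypersurface $\Sigma$, so
\begin{equation}\label{eq:deficit}
\Def(\psi)=\int_\Sigma
\bigl(h\ip{A^{-1}\gs f}{\gs f}-(n-1)f^2\bigr)\,h\,d\sigma .
\end{equation}

\paragraph{Step 2: extension to $\R^n$.}
Write each $x\ne0$ as $x=ry$ with $r>0$ and $y\in\Sigma$. This is a $C^2$
change of variables, with $dx=r^{n-1}h(y)\,dr\,d\sigma(y)$. Define
\[
V(x)=r^3/3,\qquad g(x)=r^2f(y),\qquad d\mu=e^{-V}dx,
\]
with $V(0)=g(0)=0$. The functions $V$ and $g$ are positively homogeneous of
degrees $3$ and $2$, so $V$ is $C^2$ and $g$ is $C^1$ on all of $\R^n$,
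including the origin.

At the point $x=ry$, write an arbitrary vector as $\xi=ay+Y$ with $a\in\R$
and $Y\in T_y\Sigma$. The derivatives of $r$ and $y$ in the direction $\xi$
are $a=\ip{\xi}{\nu}/h$ and $Y/r$. Thus $\nabla V=r^2\nu/h$, and the
derivative of $\nabla V$ in the direction $\xi$ is
\[
\frac{2ra}{h}\,\nu+\frac rh\,AY-\frac{r\ip{AY}{y}}{h^2}\,\nu .
\]
Taking the scalar product with $\xi$, and differentiating $g$ in the same
way, we get
\[
D^2V(\xi,\xi)=r\bigl(2a^2+h^{-1}\ip{AY}{Y}\bigr),\qquad
\ip{\nabla g}{\xi}=r\bigl(2af+\ip{\gs f}{Y}\bigr).
\]
In particular $D^2V(x)$ is positive definite. Completing the square gives
\begin{equation}\label{eq:pointwise}
2\ip{\nabla g}{\xi}-D^2V(\xi,\xi)=E-D^2V(\xi-Z,\xi-Z)\le E,
\end{equation}
where
\[
E(x)=r\bigl(2f^2+h\ip{A^{-1}\gs f}{\gs f}\bigr),\qquad
Z(x)=fy+hA^{-1}\gs f .
\]

\paragraph{Step 3: integration.}
Let $m_R$ be the $\mu$-average of $g$ over $Q_R=[-R,R]^n$. The lemma applied
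to $g-m_R$, together with \eqref{eq:pointwise}, gives
\begin{equation}\label{eq:cube}
\int_{Q_R}(g-m_R)^2\,d\mu\le\int_{Q_R}E\,d\mu .
\end{equation}
Put $I_k=\int_0^\infty r^ke^{-r^3/3}\,dr$; integration by parts shows that
$I_{n+3}=(n+1)I_n$. The functions $1$, $g$, $g^2$ and $E$ are
$\mu$-integrable on $\R^n$, and
$\int_{\R^n}g\,d\mu=I_{n+1}\int_\Sigma\psi\,d\sigma=0$. So $m_R\to0$ as
$R\to\infty$, and \eqref{eq:cube} yields
\begin{align*}
0\le\int_{\R^n}(E-g^2)\,d\mu
&=I_n\int_\Sigma\bigl(2f^2+h\ip{A^{-1}\gs f}{\gs f}\bigr)h\,d\sigma
 -I_{n+3}\int_\Sigma f^2h\,d\sigma\\
&=I_n\,\Def(\psi),
\end{align*}
by \eqref{eq:deficit}. This proves the theorem. \qed

\section{Complements}

This section is not needed for the theorem. It shows that the same
computation gives two known refinements; compare \cite[Theorem 3.1]{KM} and,
for smooth bodies, \cite[Theorem 5.4]{Mil}.

\paragraph{Functions of arbitrary mean.}
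\emph{For every $\psi\in C^1(\Sigma)$,}
\[
\Def(\psi)\ge-\frac{n-1}{n\operatorname{Vol}(K)}
\Bigl(\int_\Sigma\psi\,d\sigma\Bigr)^2 .
\]
Indeed, $\int_\Sigma h\,d\sigma=n\operatorname{Vol}(K)$, so $\psi-ch$ has
mean zero for $c=\int_\Sigma\psi\,d\sigma/(n\operatorname{Vol}(K))$.
Formula \eqref{eq:deficit} does not use the mean-zero hypothesis, and it
gives $\Def(\psi)=\Def(\psi-ch)-n(n-1)c^2\operatorname{Vol}(K)$. The first
term is nonnegative by the theorem.

\paragraph{Equality.}
\emph{A mean-zero function $\psi\in C^1(\Sigma)$ gives equality in
\eqref{eq:main} if and only if $\psi=\ip{\nu}{u}$ for some $u\in\R^n$.}

Suppose $\psi=\ip{\nu}{u}$. It has mean zero by the divergence theorem in
$K$. The tangent field $U=u-\psi\nu$ satisfies $\gs\psi=AU$ and
$\ds U=-\psi\operatorname{tr}A$, so
$\Def(\psi)=\int_\Sigma\ds(\psi U)\,d\sigma=0$.

Conversely, let $\psi$ have mean zero, and let $X^R$ be the field that the
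lemma provides on $Q_R$ in Step~3. Keeping the terms discarded in
\eqref{eq:cube}, we obtain
\[
I_n\,\Def(\psi)=\lim_{R\to\infty}\int_{Q_R}
\Bigl(D^2V(X^R-Z,X^R-Z)+\sum_k(\partial_kX^R_k)^2\Bigr)d\mu .
\]
If $\Def(\psi)=0$, then $X^R\to Z$ and $\partial_1X_1^R\to0$ in $L^2$ on
compact subsets of $\R^n\setminus\{0\}$. Hence $\partial_1Z_1=0$ there in
the sense of distributions. The continuous function $Z_1$ is therefore
constant on every segment that is parallel to the first axis and avoids $0$.
The definition of $Z$ does not involve the coordinates, so the first axis
may have any direction. Consequently
\[
\ip{Z(x)-Z(x')}{x-x'}=0\qquad\text{for linearly independent }x,x'.
\]
Replace $x'$ by $tx'$ and let $t\downarrow0$. Since $Z(tx')=Z(x')$, this
gives $\ip{Z(x')}{x}=\ip{Z(x)}{x}$. So for any $x',x''\ne0$, the vector
$Z(x')-Z(x'')$ is orthogonal to every $x$ outside two lines, and hence is
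zero. Thus $Z$ is a constant vector $u$, and
$\psi=fh=\ip{Z}{\nu}=\ip{u}{\nu}$. \qed

\end{document}
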